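\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\trans}{\mathcal{T}_{n}}
\newcommand{\sym}{\mathcal{S}_{n}}
\newcommand{\alt}{\mathcal{A}_{n}}
\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\pgaml}{\mathrm{P}\Gamma\mathrm{L}}

\begin{document}

\title[Partition Homogeneous Groups]{A Short Proof of the Classification of Partition Homogeneous Groups, with Applications to Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Permutation groups, $\lambda$-homogeneous, $\lambda$-transitive, transformation semigroups}
\subjclass[2020]{20B20, 20B30, 20B35, 20M20}

\begin{abstract}
Andr\'e, Ara\'ujo and Cameron determined the permutation groups with a single orbit on the set partitions, ordered or unordered, of a given type. We give a short proof of this classification which uses no characters and no computer. One lemma on the order of a transitive group handles all types of partition, and the intransitive groups are brought under the same lemma by deleting a point. The small degrees are treated in full.

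We also give a direct proof of the link with transformation semigroups, and so recover, with some corrections, the classification of the pairs $(a,G)$ that generate the same singular maps as $(a,\sym)$.
\end{abstract}

\maketitle

\section{Introduction}

Our terminology for permutation groups is that of \cite{cam,dixon}, and maps act on the right. Let $G$ be a subgroup of the symmetric group $\sym$ on $\Omega=\{1,\ldots,n\}$, and let $\lambda=(\lambda_1,\lambda_2,\ldots)$ be a partition of $n$, with $\lambda_1\ge\lambda_2\ge\cdots$. A partition of $\Omega$ has \emph{type} $\lambda$ when the sizes of its parts are the $\lambda_i$. The group $G$ is \emph{$\lambda$-homogeneous} if it has one orbit on the unordered partitions of type $\lambda$. It is \emph{$\lambda$-transitive}, a notion due to Martin and Sagan \cite{ms}, if it has one orbit on the ordered partitions $(A_1,A_2,\ldots)$ with $|A_i|=\lambda_i$. We use exponents for repeated parts, and call $(n-t,1^t)$ a \emph{hook}.

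The goal of this paper is a short proof of the following two theorems of Andr\'e, Ara\'ujo and Cameron \cite[Theorems 1.1 and 1.2]{aac}, which together classify the $\lambda$-homogeneous groups. All references to \cite{aac} are to the version of April 2013.

\begin{thm}\label{hom}
Let $\lambda\ne(1^n)$ be a partition of $n$. A group $G\le\sym$ is $\lambda$-homogeneous without being $\lambda$-transitive exactly in the following cases.
\begin{enumerate}
\item $G$ has a fixed point, and
 \begin{enumerate}
 \item $\lambda=(k^m)$ with $k,m\ge2$, and $G$ induces $\mathcal{A}_{n-1}$ or $\mathcal{S}_{n-1}$ on the other points; or
 \item $\lambda=(3,3)$ and $G$ induces $\agl(1,5)$ on the other points, or $\lambda=(5,5)$ and $G$ induces $\pgl(2,8)$ or $\pgaml(2,8)$ on them.
 \end{enumerate}
\item $G$ is transitive, and
 \begin{enumerate}
 \item $\lambda=(n-t,1^t)$, with $G$ $t$-homogeneous and not $t$-transitive; or
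 \item $\lambda=(3,3)$ and $G=\psl(2,5)$; or
 \item $\lambda=(3,2,1^{n-5})$ and $G=M_n$, where $n\in\{12,24\}$; or
 \item $\lambda=(2,2,1^{n-4})$, and either $G=M_n$, where $n\in\{11,12,23,24\}$, or $G=\pgaml(2,8)$ and $n=9$.
 \end{enumerate}
\end{enumerate}
\end{thm}

Write $\lambda=(n-t,\mu)$, where $n-t=\lambda_1$ and $\mu$ is a partition of $t$. Call $(G,\lambda)$ \emph{standard} if $t\le n/2$, the group $G$ is $t$-homogeneous, and the group induced on a $t$-set by its stabiliser is $\mu$-transitive.

\begin{thm}\label{tra}
Suppose that $G\le\sym$ does not contain $\alt$, and that $\lambda\ne(n)$. Then $G$ is $\lambda$-transitive precisely when $(G,\lambda)$ is standard. In that case $\lambda_1>n/2$, unless $n=6$, $G=\pgl(2,5)$ and $\lambda_1=3$.
\end{thm}

The definition of a standard pair in \cite{aac} has $t<n/2$. Equality has to be allowed because $\pgl(2,5)$ is $3$-transitive, and the theorem shows that no other group is affected.

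The proof in \cite{aac} first establishes primitivity. For $\lambda=(k^m)$ and $G$ transitive this is done with characters of $\sym$, and separate arguments deal with intransitive groups and with the other types of partition. Bertrand's postulate and a theorem of Jordan are then applied in each case. This leaves the intransitive groups of degree up to $16$, which are searched with GAP, and the degrees up to $7$, which are left to inspection. The survey \cite{survey} outlines the same proof.

We keep from \cite{aac} the idea of applying Bertrand's postulate and Jordan's theorem to the number of partitions, and we quote the same list of $4$- and $5$-homogeneous groups. Two observations make the preparatory work and the computations unnecessary.
\begin{itemize}
\item Primitivity need not be deduced from $\lambda$-homogeneity. The large prime needed for Jordan's theorem already forces a transitive group to be primitive.
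\item An intransitive example fixes a point, and is a transitive $(k^{m-1},k-1)$-homogeneous group on the other points. So the result for transitive groups applies to it, in every degree.
\end{itemize}
The quoted list depends on the Classification of Finite Simple Groups, and some such input is unavoidable. Indeed, a $4$-transitive group is $(2,2,1^{n-4})$-homogeneous, so the two theorems imply the classification of the $4$-transitive groups.

The classification was also obtained by Dobson and Malni\v{c} \cite{dm}; their text was not available to us, and our detailed comparison is with \cite{aac}. The use of a large prime, including the fact that it forces primitivity, is classical. Arguments of this kind occur in the work of Beaumont and Peterson \cite{bp} on set-transitive groups, and in the study of factorisations of $\sym$; see \cite{ww}, \cite[Theorem D]{lps} and, for partitions $(k^m)$ in large degree, \cite[Proposition 4.13]{clm}. The factorisation theorems contain much of the present problem, and we do not use them.

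The motivation in \cite{aac} came from semigroups. Let $\trans$ be the monoid of all maps on $\Omega$. For $a\in\trans\setminus\sym$, the pair $(a,G)$ is an \emph{$\sym$-pair} if
\[\langle a,G\rangle\setminus G=\langle a,\sym\rangle\setminus\sym.\]
The \emph{rank} of $a$ is $|\Omega a|$, and its \emph{kernel} is the partition of $\Omega$ into the non-empty fibres of $a$. The next result is \cite[Theorem 1.7]{aac}, with corrections that are explained in Section~\ref{pairs}.

\begin{thm}\label{sympairs}
Let $n\ge3$ and $G\le\sym$, and let $a\in\trans\setminus\sym$ have rank $r$ and kernel of type $\lambda$. Then $(a,G)$ is an $\sym$-pair exactly in the following cases:
\begin{enumerate}
\item $G$ contains $\alt$;
\item $\lambda$ is a hook, and $G$ is both $(r-1)$-homogeneous and $r$-homogeneous;
\item $\lambda$ is not a hook, and $(G,\lambda)$ is standard;
\item $G$ and $\lambda$ are as in (2)(b), (2)(c) or (2)(d) of Theorem~\ref{hom}.
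\end{enumerate}
\end{thm}

Section~\ref{known} states the results that we quote, and Section~\ref{prelim} contains the lemma on orders. Theorems~\ref{hom} and~\ref{tra} are proved in Section~\ref{main}. Sections~\ref{char} and~\ref{pairs} deal with semigroups, and Section~\ref{prob} poses a problem.

\section{Homogeneity and transitivity}\label{known}

Recall that $G$ is \emph{$t$-homogeneous} if it is transitive on $t$-subsets; this is equivalent to $(n-t)$-homogeneity. We shall use the following easy facts without comment.
\begin{itemize}
\item A $t$-homogeneous group with $0<t<n$ is transitive. Otherwise, exchanging a point of an orbit $T$ for a point outside $T$ would give two $t$-sets meeting $T$ in different numbers of points.
\item If $\lambda=(n-t,1^t)\ne(1^n)$, then $\lambda$-homogeneity is $t$-homogeneity, and $\lambda$-transitivity is $t$-transitivity.
\item If $\lambda\ne(1^n)$, then $\alt$ is $\lambda$-transitive, since an ordered partition of type $\lambda$ is fixed by a transposition.
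\end{itemize}

Apart from elementary group theory, the proofs of Theorems~\ref{hom} and~\ref{tra} rely on three published results.

\begin{thm}[Bertrand's postulate \cite{cheb}]\label{bertrand}
For each $n\ge8$, some prime $p$ lies in the range $n/2<p\le n-3$.
\end{thm}

\begin{thm}[Jordan; see {\cite[Theorems 13.3 and 13.9]{wie}}]\label{jordan}
A primitive subgroup of $\sym$ contains $\alt$ if it contains a $3$-cycle, or a $p$-cycle for some prime $p\le n-3$.
\end{thm}

The third combines theorems of Livingstone and Wagner \cite{lw} and Kantor \cite{kantor} with the list of $4$-transitive groups \cite{cam,dixon}.

\begin{thm}\label{list}
For $4\le t\le n/2$, the $t$-homogeneous groups of degree $n$ not containing $\alt$ are the following:
\begin{enumerate}
\item the $t$-transitive Mathieu groups $M_n$, with $t=4$ and $n\in\{11,12,23,24\}$, or $t=5$ and $n\in\{12,24\}$;
\item for $t=4$, the groups $\pgl(2,8)$, $\pgaml(2,8)$ and $\pgaml(2,32)$, of degrees $9$, $9$ and $33$.
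\end{enumerate}
\end{thm}

The groups in (2) have orders $4\binom94$, $12\binom94$ and $4\binom{33}{4}$, respectively.

\section{Preliminaries}\label{prelim}

In this section we prove the lemma on which the classification rests, and then examine three particular groups. For $n\ge8$ the lemma is a well-known consequence of Theorems~\ref{bertrand} and~\ref{jordan}; we need it in all degrees. We start with a remark:
\begin{itemize}
\item[$(*)$] A subgroup of $\mathcal{S}_5$ of order divisible by $5$ but not by $3$ lies in $\agl(1,5)$.
\end{itemize}
This holds because its order divides $40$, so that its Sylow $5$-subgroup is normal.

\begin{lem}\label{prime}
Let $G\le\sym$ be a transitive group not containing $\alt$. Then either some prime $p$ with $n/2<p\le n$ does not divide $|G|$, or $n=6$ and $G$ is $\psl(2,5)$ or $\pgl(2,5)$.
\end{lem}

\begin{proof}
The hypothesis forces $n\ge4$, and there are primes $p$ in the given range. Suppose that they all divide $|G|$. An element of order $p>n/2$ is a $p$-cycle, so $G$ contains a $p$-cycle for each of them. Moreover $G$ is primitive, because a group preserving a system of $b$ blocks of size $c$, with $b,c\le n/2$, has order dividing $(c!)^b\,b!$. By Theorems~\ref{bertrand} and~\ref{jordan}, we have $n\le7$ and $G$ contains no $3$-cycle. Hence $n$ is $6$ or $7$, and every point stabiliser contains a $5$-cycle.

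Let $n=7$. Replacing $G$ by $G\cap\mathcal{A}_7$, we may assume that $G\le\mathcal{A}_7$. A point stabiliser cannot fix exactly two points, since these would form a block. So $G$ is $2$-transitive, and $10$ divides $|G|$. Now $\mathcal{A}_7$ has $120$ Sylow $7$-subgroups, with normalisers of order $21$. The number lying in $G$ is therefore a multiple of $10$ congruent to $1$ modulo $7$, that is, $50$ or $120$. As $25\nmid|G|$, the group $G$ contains all $7$-cycles, and so equals $\mathcal{A}_7$, a contradiction.

Let $n=6$. By $(*)$, each point stabiliser lies in a copy of $\agl(1,5)$. So $G$ has six Sylow $5$-subgroups, one fixing each point, and it permutes them as it permutes the points. The group $K=G\cap\mathcal{A}_6$ contains all six, so it is transitive, of order $30$ or $60$. The only group of either order with more than one Sylow $5$-subgroup is $\mathcal{A}_5\cong\psl(2,5)$ (see \cite[Section 4.5]{df}). Hence $K$ is $\psl(2,5)$ acting on the projective line. The stabiliser $G_\infty$ normalises the translations, so $G=KG_\infty\le\pgl(2,5)$.
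\end{proof}

\begin{cor}\label{big}
Let $G\le\sym$ be transitive and $\lambda$-homogeneous. Suppose that $G$ does not contain $\alt$, and is not $\psl(2,5)$ or $\pgl(2,5)$ of degree $6$. Then $\lambda$ has a part greater than $n/2$, or has more than $n/2$ parts equal to $1$.
\end{cor}

\begin{proof}
If $\lambda$ has $m_k$ parts equal to $k$, then the number of unordered partitions of type $\lambda$ is
\[N(\lambda)=\frac{n!}{\prod_k (k!)^{m_k}\,m_k!},\]
and this divides $|G|$. The prime $p$ of Lemma~\ref{prime} must therefore divide the denominator. So some part is at least $p$, or $m_k\ge p$ for some $k$. In the second case $k=1$, since $km_k\le n<2p$.
\end{proof}

\begin{lem}\label{small}
\begin{enumerate}
\item $\psl(2,5)$ is $(3,3)$-homogeneous, but not $3$-homogeneous.
\item No subgroup of $\pgl(2,5)$ is $(2,2,1,1)$- or $(2,2,2)$-homogeneous.
\item In $\pgaml(2,8)$, the stabiliser of a $4$-set induces $\mathcal{A}_4$ on it.
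\end{enumerate}
\end{lem}

\begin{proof}
(1) A partition of type $(3,3)$ is determined by its part $\{\infty,u,v\}$. The translations have two orbits on these partitions, given by $u-v=\pm1$ and $u-v=\pm2$. The map $x\mapsto-1/x$ joins the two, since it takes $\{\infty,1,2\}$ to the complement of $\{\infty,1,3\}$. If the group were $3$-homogeneous, the stabiliser of a $3$-set would have order $60/20=3$; but the involution $x\mapsto-x$ fixes $\{0,1,-1\}$.

(2) There are $45$ partitions of type $(2,2,1,1)$. There are $15$ of type $(2,2,2)$, and an element of order $3$ in $\pgl(2,5)$, being a product of two $3$-cycles, fixes one of them. So transitivity of $\pgl(2,5)$ on either set would give $45\mid120$.

(3) The elements fixing $\infty$, $0$ and $1$ are the field automorphisms, and the non-trivial ones fix no other point. By $3$-transitivity, only the identity fixes four points. So the stabiliser of a $4$-set, which has order $12$, acts faithfully on it.
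\end{proof}

\section{Partition homogeneous groups}\label{main}

We now prove Theorems~\ref{hom} and~\ref{tra}. In the first two subsections, $\lambda\ne(1^n)$, and $G$ is $\lambda$-homogeneous but not $\lambda$-transitive. In particular, $\lambda$ has a repeated part.

\subsection{Intransitive groups}

Suppose that $G$ is intransitive. If the largest parts of $\lambda$ have sum $u$, then $G$ is $u$-homogeneous, so $u=n$. Thus $\lambda=(k^m)$ with $k,m\ge2$.

Suppose that $T$ is a $G$-invariant set of size $s$, where $2\le s\le n/2$. Then $\max_{A\in P}|A\cap T|$ is the same for all partitions $P$ of type $\lambda$. Packing as much of $T$ as possible into one part gives the value $\min(k,s)$. Spreading $T$ evenly gives
\[\lceil s/m\rceil\le\lceil\min(k,s)/2\rceil<\min(k,s),\]
a contradiction. Taking complements, we see that no invariant set has size between $2$ and $n-2$. As $n\ge4$, it follows that $G$ fixes one point and is transitive on the others.

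Delete the fixed point. The partitions of type $(k^m)$ become the partitions of type $(k^{m-1},k-1)$ of the remaining $n-1$ points, so $G$ is transitive on these. If $G$ contains $\mathcal{A}_{n-1}$, we have (1)(a). Otherwise Corollary~\ref{big} applies, since $n$ is composite and so $n-1\ne6$. At most one part of the new type equals $1$, so $k>(n-1)/2$, which means that $m=2$. Thus $G$ is $(k-1)$-homogeneous of degree $2k-1$, and $k\ge3$ because a transitive group of degree $3$ contains $\mathcal{A}_3$.
\begin{itemize}
\item If $k=3$, then $3\nmid|G|$ by Lemma~\ref{prime}, so $G\le\agl(1,5)$ by $(*)$. Equality holds, because the proper transitive subgroups preserve a pentagon.
\item If $k=4$, then $\binom73=35$ divides $|G|$, contrary to Lemma~\ref{prime}.
\item If $k\ge5$, then Theorem~\ref{list} gives $k=5$ and $G=\pgl(2,8)$ or $\pgaml(2,8)$.
\end{itemize}
This is (1)(b).

Conversely, each group in (1) is $(k^{m-1},k-1)$-homogeneous on the points that it moves, and hence $\lambda$-homogeneous. Being intransitive, it is not $\lambda$-transitive.

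\subsection{Transitive groups}

Suppose that $G$ is transitive. If $\lambda$ is a hook we have (2)(a), so assume that it is not. Since $G$ is not $\lambda$-transitive, it does not contain $\alt$.

If $n=6$, then $\lambda$ is $(3,3)$, $(2,2,2)$ or $(2,2,1,1)$. By Lemma~\ref{small} and the $3$-transitivity of $\pgl(2,5)$, the groups $\psl(2,5)$ and $\pgl(2,5)$ contribute exactly the case (2)(b).

For any other group, Corollary~\ref{big} gives an integer $t<n/2$ and a partition $\mu$ of $t$ such that either
\begin{itemize}
\item[(i)] $\lambda=(n-t,\mu)$, or
\item[(ii)] $\lambda=(\mu,1^{n-t})$ and no part of $\mu$ equals $1$.
\end{itemize}
In both cases, a partition of type $\lambda$ amounts to a $t$-set together with a partition of that set of type $\mu$. So $\lambda$-homogeneity says that $G$ is $t$-homogeneous and that the group $H$ induced on a $t$-set by its stabiliser is $\mu$-homogeneous.

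In case (i), $\mu$ has a repeated part and a part greater than $1$. In case (ii), it has at least two parts greater than $1$. Hence $t\ge4$, and $G$ appears in Theorem~\ref{list}. If $t=4$, then $\mu$ is $(2,2)$ or $(2,1,1)$, so $N(\lambda)$ is a multiple of $3\binom n4$. This excludes $\pgl(2,8)$ and $\pgaml(2,32)$, which have order $4\binom n4$.

There remain the Mathieu groups, for which $H=\mathcal{S}_t$, and $\pgaml(2,8)$, for which $H=\mathcal{A}_4$ by Lemma~\ref{small}. For all of these $H$ is $\mu$-transitive. In case (i) this makes $G$ $\lambda$-transitive, contrary to assumption. In case (ii), $t\le5$ forces $\mu=(3,2)$ or $(2,2)$, and we obtain (2)(c) and (2)(d).

Conversely, the groups in (2)(c) and (2)(d) are $\lambda$-homogeneous, since $H$ is $\mu$-transitive. They are not $\lambda$-transitive, by Theorem~\ref{tra}, whose proof below is independent of this subsection. This proves Theorem~\ref{hom}.\qed

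\subsection{$\lambda$-transitive groups}

Let $\lambda=(n-t,\mu)$ with $t>0$, and suppose that $G$ does not contain $\alt$. An ordered partition of type $\lambda$ is a $t$-set together with an ordered partition of that set of type $\mu$. So $\lambda$-transitivity is equivalent to the conditions defining a standard pair with the inequality $t\le n/2$ omitted, and only the bound on $\lambda_1$ needs proof.

If $G$ is $\lambda$-transitive, then it is transitive and $n!/\prod_i\lambda_i!$ divides $|G|$. In the first case of Lemma~\ref{prime}, the prime $p$ divides some $\lambda_i!$, so $\lambda_1\ge p>n/2$. In the second case, $9$ divides $6!$ but not $|G|$, so $\lambda_1\ge3$. Equality makes $G$ $3$-homogeneous, and then $G=\pgl(2,5)$ by Lemma~\ref{small}. This proves Theorem~\ref{tra}.\qed

\section{A characterization of the $\sym$-pairs}\label{char}

The next result is \cite[Theorem 5.3]{aac}, where sufficiency is deduced from the idempotent generation of $\langle a,\sym\rangle\setminus\sym$. We argue directly instead. The proof of necessity and the passage to an idempotent power are as in \cite{aac}. Interchanging two points by way of a spare one is a familiar device in the study of products of idempotents; see \cite{howie}.

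\begin{thm}\label{criterion}
Let $a\in\trans$ have rank $r<n$ and kernel of type $\lambda$. Then $(a,G)$ is an $\sym$-pair precisely when $G$ is both $r$-homogeneous and $\lambda$-homogeneous.
\end{thm}

\begin{proof}
Put $S=\langle a,G\rangle$. Since $\sym a\sym$ generates $\langle a,\sym\rangle\setminus\sym$, we have an $\sym$-pair if and only if $\sym a\sym\subseteq S$.

An element of rank $r$ in $S$ is a word that starts with $ga$ and ends with $ah$, for some $g,h\in G$. It therefore has the kernel of $ga$ and the image of $ah$. Every partition of type $\lambda$ is the kernel of an element of $\sym a\sym$, and every $r$-set is the image of one. So the two conditions are necessary.

Now assume the two conditions. We claim that $b\tau\in S$ for every $b\in S$ of rank $r$ and every transposition $\tau=(x\ y)$. Let $I=\Omega b$. If $x,y\notin I$, then $b\tau=b$.

Suppose that $x\in I$ and $y\notin I$. As $r<n$, there is a partition $P$ of type $\lambda$ which has $I$ as a transversal and has $x$ and $y$ in the same part. Then $I\tau$ is also a transversal. Choose $g,h\in G$ such that $gah$ has kernel $P$ and image $I\tau$. This map permutes $I\tau$, so some positive power $e$ of it fixes $I\tau$ pointwise. Also $xe=ye=y$. Thus $e$ agrees with $\tau$ on $I$, and $b\tau=be\in S$.

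If $x,y\in I$, choose $z\notin I$ and write $\tau=(x\ z)(x\ y)(y\ z)$. Multiply $b$ by these factors in turn. Each exchanges a point of the current image with a point outside it, so the previous case applies three times. The claim follows.

Consequently $Ga\sym\subseteq S$. By $\lambda$-homogeneity, each element of $\sym a\sym$ has the same kernel as $ga$ for some $g\in G$, and hence lies in $ga\sym$.
\end{proof}

\section{The classification of the $\sym$-pairs}\label{pairs}

In this section we deduce Theorem~\ref{sympairs}. We need one further result of Livingstone and Wagner \cite[Theorems 1 and 2]{lw}: for $2\le t\le n/2$, a $t$-homogeneous group is $(t-1)$-transitive, and in particular $s$-homogeneous for all $s\le t$.

\begin{proof}[Proof of Theorem~\ref{sympairs}]
We apply Theorem~\ref{criterion}. A group containing $\alt$ satisfies both of its conditions, as $n\ge3$. If $\lambda$ is a hook, then $\lambda=(n-r+1,1^{r-1})$, and the conditions are those in (2).

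Suppose that $\lambda$ is not a hook and that $G$ does not contain $\alt$. If $(a,G)$ is an $\sym$-pair, then $G$ is transitive and $\lambda$-homogeneous, so (3) or (4) holds by Theorems~\ref{hom} and~\ref{tra}. Conversely, the groups in (3) and (4) are $\lambda$-homogeneous, and we must check that they are $r$-homogeneous. In (3), we have $\lambda=(n-t,\mu)$ with $\mu\ne(1^t)$, so $r\le t\le n/2$ and the result just quoted applies. In (4), either $r\in\{2,n-2\}$ and $G$ is $2$-transitive, or $r=n-3$ and $G$ is $3$-transitive.
\end{proof}

Five groups of low degree are listed separately in \cite[Theorem 1.7]{aac}. For them, Theorem~\ref{sympairs} gives the kernel types below, with $(1^n)$ excluded throughout. For $\pgl(2,8)$ we use the fact that the group induced on a $4$-set is the subgroup of order $4$ in $\mathcal{A}_4$, which follows from the proof of Lemma~\ref{small}(3).
\[
\begin{array}{c|l|l}
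n&G&\text{kernel types giving $\sym$-pairs}\\ \hline
5&\agl(1,5)&\text{hooks},\ (3,2)\\
6&\psl(2,5)&(6),\ (5,1),\ (2,1^4),\ (4,2),\ (3,3)\\
6&\pgl(2,5)&\text{hooks},\ (4,2),\ (3,3),\ (3,2,1)\\
9&\pgl(2,8)&\text{hooks},\ (7,2),\ (6,3),\ (6,2,1),\ (5,4),\ (5,3,1)\\
9&\pgaml(2,8)&\text{those for }\pgl(2,8),\ (5,2,2),\ (5,2,1,1),\ (2,2,1^5)
\end{array}
\]

Every pair in Theorem~\ref{sympairs} occurs in the list of \cite[Theorem 1.7]{aac}. (For a hook with $2\le r\le n/2$, the group is $(r-1)$-transitive, so $(G,\lambda)$ is standard.) That list, however, also admits some pairs which fail the criterion of Theorem~\ref{criterion}. For example, its items (3) and (6) allow a regular cyclic group of degree $n\ge4$, with $\lambda=(2,1^{n-2})$ and $\lambda=(n-1,1)$ respectively, although both types require $2$-homogeneity. Its item (7)(b) allows $\psl(2,5)$ with $\lambda=(4,1,1)$, which requires $3$-homogeneity. Finally, when $n=2$ only $G=\mathcal{S}_2$ gives an $\sym$-pair, since $\mathcal{A}_2$ is intransitive.

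\section{A problem}\label{prob}

Bertrand's postulate enters the argument only through Lemma~\ref{prime}, while the statement of Corollary~\ref{big} involves no primes. This suggests the following.

\begin{problem}
Find a comparably short proof of Corollary~\ref{big} that uses neither the distribution of primes nor the Classification of Finite Simple Groups.
\end{problem}

\begin{thebibliography}{99}

\bibitem{aac}
J. Andr\'e, J. Ara\'ujo and P. J. Cameron,
The classification of partition homogeneous groups with applications to semigroup theory,
arXiv:1304.7391 (April 2013); published in \textit{J. Algebra} \textbf{452} (2016).

\bibitem{survey}
J. Ara\'ujo and P. J. Cameron,
Permutation groups and transformation semigroups: results and problems,
arXiv:1308.3585.

\bibitem{bp}
R. A. Beaumont and R. P. Peterson,
Set-transitive permutation groups,
\textit{Canad. J. Math.} \textbf{7} (1955), 35--42.

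\bibitem{cam}
P. J. Cameron,
\textit{Permutation Groups},
Cambridge University Press, Cambridge, 1999.

\bibitem{clm}
P.-E. Caprace, A. Le Boudec and N. Matte Bon,
Piecewise strongly proximal actions, free boundaries and the Neretin groups,
arXiv:2107.07765.

\bibitem{cheb}
P. L. Chebyshev,
M\'emoire sur les nombres premiers,
\textit{J. Math. Pures Appl.} \textbf{17} (1852), 366--390.

\bibitem{dixon}
J. D. Dixon and B. Mortimer,
\textit{Permutation Groups},
Springer, New York, 1996.

\bibitem{dm}
E. Dobson and A. Malni\v{c},
Groups that are transitive on all partitions of a given shape,
\textit{J. Algebraic Combin.} \textbf{42} (2015), 605--617.

\bibitem{df}
D. S. Dummit and R. M. Foote,
\textit{Abstract Algebra}, third edition,
Wiley, Hoboken, 2004.

\bibitem{howie}
J. M. Howie,
The subsemigroup generated by the idempotents of a full transformation semigroup,
\textit{J. London Math. Soc.} \textbf{41} (1966), 707--716.

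\bibitem{kantor}
W. M. Kantor,
$k$-homogeneous groups,
\textit{Math. Z.} \textbf{124} (1972), 261--265.

\bibitem{lps}
M. W. Liebeck, C. E. Praeger and J. Saxl,
The maximal factorizations of the finite simple groups and their automorphism groups,
\textit{Mem. Amer. Math. Soc.} \textbf{86} (1990), no.~432.

\bibitem{lw}
D. Livingstone and A. Wagner,
Transitivity of finite permutation groups on unordered sets,
\textit{Math. Z.} \textbf{90} (1965), 393--403.

\bibitem{ms}
W. J. Martin and B. E. Sagan,
A new notion of transitivity for groups and sets of permutations,
\textit{J. London Math. Soc.} \textbf{73} (2006), 1--13.

\bibitem{ww}
J. Wiegold and A. G. Williamson,
The factorisation of the alternating and symmetric groups,
\textit{Math. Z.} \textbf{175} (1980), 171--179.

\bibitem{wie}
H. Wielandt,
\textit{Finite Permutation Groups},
Academic Press, New York, 1964.

\end{thebibliography}
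\end{document}
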